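\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rk}{\operatorname{rk}}
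\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\divi}{\operatorname{div}}

\begin{document}

\title[Automorphism groups of singular Fano varieties]{Optimal bounds for automorphism groups of singular Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the automorphism group of a canonical weak Fano $3$-fold has dimension at most $20$. For all $n\geq 3$ and $r\geq 1$, we also find the largest dimension of the automorphism group of a $\mathbb{Q}$-factorial klt Fano $n$-fold of Picard number $1$ whose Gorenstein index divides $r$. Both bounds are attained, and we determine the varieties attaining them.
\end{abstract}

\maketitle

\section{Introduction}
All varieties in this paper are defined over $\bC$.

By a {\it Fano variety} we mean a normal projective variety $X$ with $-K_X$ ample. When $-K_X$ is only nef and big, we speak of a {\it weak Fano variety}.

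The automorphism group of a Fano variety is a linear algebraic group of dimension $h^0(X,T_X)$, and a basic problem is to decide how large this dimension can be. Hwang and Mok \cite{HM05} conjectured the bound $n^2+2n=\dim\Aut(\bP^n)$ for smooth Fano $n$-folds of Picard number $1$, and proved it under assumptions on the minimal rational tangents. For smooth Fano $3$-folds, the classification in \cite{KPS18,CPS19} shows that the maximum is $15$. Kuznetsov, Prokhorov, and Shramov \cite{KPS18} asked what can be said about automorphism groups of singular Fano $3$-folds. Some restriction on the singularities is needed, since already $\dim\Aut(\bP(1,1,k))=k+5$ for $k\geq 2$. For canonical singularities, or klt singularities of fixed Gorenstein index, a bound exists in each dimension by \cite{Bir21}, but boundedness does not tell us its value.

More is known about the parallel problem for the anti-canonical degree. Its maximum is $72$ for canonical weak Fano $3$-folds (\cite{Prok05,JLL25,JZZ25}), and Bie and Yu \cite{BY26} recently proved that it is $3528$ for $\bQ$-factorial Gorenstein canonical Fano $4$-folds of Picard number $1$. For toric varieties there are optimal degree bounds in all dimensions, given by the Sylvester sequence (\cite{Nill07,AKN15,Bau24}). To our knowledge, the optimal bound for $\dim\Aut(X)$ was not known even for Gorenstein canonical Fano $3$-folds of Picard number $1$.

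Our first result settles the problem for canonical $3$-folds, with no condition on the Picard number or the Gorenstein index.

\begin{thm}\label{thm 3fold}
Every canonical weak Fano $3$-fold $X$ has the following properties:
\begin{enumerate}
\item $\dim\Aut(X)\leq 20$;
\item $\dim\Aut(X)=20$ if and only if the anti-canonical model of $X$ is $\bP(1,1,4,6)$.
\end{enumerate}
\end{thm}

Our second result settles it for Picard number $1$ in every dimension. Given an integer $r\geq 1$, define
\begin{equation}\label{eq sylvester}
u_0=1,\qquad s_i=ru_{i-1}+1,\qquad u_i=s_iu_{i-1}\qquad (i\geq 1).
\end{equation}
For $r=1$, the $s_i$ are the Sylvester numbers $2,3,7,43,\dots$. Put
\[
\bP_{n,r}=\bP\Big(1,1,\frac{2ru_{n-1}}{s_{n-1}},\dots,\frac{2ru_{n-1}}{s_1}\Big),
\qquad N_{n,r}=\dim\Aut(\bP_{n,r}).
\]
The weights add up to $2u_{n-1}$, so $rK_{\bP_{n,r}}$ is Cartier.

\begin{thm}\label{thm rank1}
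Let $n\geq 2$ and $r\geq 1$ be integers with $(n,r)\neq(2,1)$. Let $X$ be a $\bQ$-factorial klt Fano $n$-fold such that $\rho(X)=1$ and $rK_X$ is Cartier. Then
\begin{enumerate}
\item $\dim\Aut(X)\leq N_{n,r}$;
\item $\dim\Aut(X)=N_{n,r}$ if and only if $X\simeq\bP_{n,r}$.
\end{enumerate}
\end{thm}

\begin{remark}
\begin{enumerate}
\item The number $N_{n,r}$ is computed by \eqref{eq aut wps} below, and it grows doubly exponentially with $n$. For instance, $\bP_{3,1}=\bP(1,1,4,6)$ and $\bP_{4,1}=\bP(1,1,12,28,42)$ give $N_{3,1}=20$ and $N_{4,1}=188$. Also $N_{2,r}=2r+5$, so $\bP^2$ forces us to exclude $(n,r)=(2,1)$.
\item We do not treat higher Picard number in dimension at least $4$.
\end{enumerate}
\end{remark}

Here is an outline of the proofs. Let $\mu_1\geq\dots\geq\mu_n$ be the Harder--Narasimhan slopes of $T_X$, normalized to have sum $1$. Lyu and Zhang \cite{LZ26} bounded spaces of sections by filtering them by jets, and Bie and Yu \cite{BY26} adapted this to unstable tangent sheaves. We apply the method to $T_X$ itself, and we also take jets along the leaves of a foliation (see \cite[Theorem~1.7]{XZ26} for a related comparison of slopes). This bounds $h^0(X,T_X)$ by a symmetric convex function of suitably rescaled slopes. It then remains to bound the partial sums of the $\mu_i$.

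When $\rho(X)=1$, we prove the inequalities
\[
\mu_{j+1}+\dots+\mu_n\geq \frac{\mu_1\cdots\mu_j}{r^j}\qquad(1\leq j<n),
\]
which are analogues of the product-sum inequalities for lattice simplices in \cite{AKN15}. They come from two estimates for the degree of a leaf of a destabilizing foliation. The lower estimate is an integrality argument, used for Gorenstein $4$-folds in \cite{BY26}; such foliations also appear in \cite{JLL25}. The upper estimate combines jets with the Khovanskii--Teissier inequality on the fiber square of the family of leaves. For canonical $3$-folds, a lemma on rational surfaces replaces integrality and removes the dependence on $r$.

For a $3$-fold of higher Picard number, we contract $\bQ$-fixed prime divisors as in \cite{JZZ25}. If the process stops at Picard number at least $2$, the resulting variety has several Mori fiber space structures. Averaging their curve classes gives slopes for which the jet estimate yields the bound $19$.

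Section~\ref{sec 2} contains the jet estimates and some elementary lemmas. Section~\ref{sec 3} bounds the slopes when $\rho=1$ (Theorems~\ref{thm product sum} and~\ref{thm 3fold slopes}), and Section~\ref{sec 4} deals with $3$-folds with $\rho\geq 2$ (Theorem~\ref{thm picard 2}). The two main theorems are proved in Section~\ref{sec 5}.

\section{Preliminaries}\label{sec 2}
Our terminology for singularities and the minimal model program is that of \cite{KM}. The discrepancy of a divisor $E$ over $X$ is $a(E,X)$. An open set is {\it big} if its complement has codimension at least $2$. We write $\bN=\{0,1,2,\dots\}$ and $c_+=\max\{c,0\}$. Recall that klt weak Fano varieties are rationally connected (\cite{Zha06}).

\subsection{Vector fields and birational contractions}
For a normal projective variety $X$, the Lie algebra of $\Aut(X)$ is $H^0(X,T_X)$, where $T_X=(\Omega^1_X)^*$. A birational map is a {\it birational contraction} if its inverse contracts no divisor.

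\begin{lem}\label{lem vector fields}
Let $g:X\dashrightarrow Y$ be a birational contraction of normal projective varieties. Then $H^0(X,T_X)\subset H^0(Y,T_Y)$. Equality holds if $g$ is a morphism, $Y$ is canonical, and $K_X=g^*K_Y$.
\end{lem}
\begin{proof}
A vector field on $X$ is regular on a big open set of $Y$, and $T_Y$ is reflexive. This gives the inclusion. For the second assertion, take a functorial resolution $W\to Y$, so that vector fields on $Y$ lift to $W$ (\cite[Proposition~3.9.1]{Kol07}). A divisor which is exceptional over $W$ has discrepancy at least $1$ over $Y$, so it is not a divisor on $X$. Thus $W\dashrightarrow X$ is a birational contraction, and the first assertion applies to it.
\end{proof}

A prime divisor $D$ is {\it $\bQ$-fixed} if $h^0(X,mD)=1$ for all $m\geq 1$.

\begin{lem}[{\cite[Lemmas~3.8--3.10]{JZZ25}}]\label{lem fixed}
Let $X$ be a $\bQ$-factorial canonical weak Fano variety.
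\begin{enumerate}
\item If $X\dashrightarrow Y$ is a birational contraction to a $\bQ$-factorial projective variety, then $Y$ is canonical, and each contracted prime divisor is $\bQ$-fixed.
\item If $X$ has a $\bQ$-fixed prime divisor, then $X$ has a birational contraction to a $\bQ$-factorial canonical weak Fano variety of Picard number $\rho(X)-1$.
\end{enumerate}
\end{lem}

\subsection{Slopes and jets}
In this subsection, $X$ is a normal $\bQ$-factorial projective variety and $\gamma\neq 0$ is a movable curve class, that is, a class which is non-negative on effective divisors. Put $\deg\cE=c_1(\cE)\cdot\gamma$. The {\it slopes} $\nu_1\geq\dots\geq\nu_m$ of a torsion-free sheaf $\cE$ of rank $m$ are the slopes of its Harder--Narasimhan quotients, each repeated according to its rank. A subsheaf of rank $b$ has degree at most $\nu_1+\dots+\nu_b$. Reflexive tensor products of semistable sheaves are semistable (\cite[Theorem~4.2]{GKP16}), so the slopes of tensor products and symmetric powers are the corresponding sums of slopes.

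A {\it foliation} is a saturated subsheaf $\cF\subset T_X$ closed under the Lie bracket, and $K_\cF=-c_1(\cF)$. We use the following theorem, applied on a resolution with the numerical pullback of $\gamma$.

\begin{thm}[{\cite{BM16}, \cite[Theorem~1.1]{CP19}}]\label{thm CP}
If all slopes of a foliation are positive, then it is algebraically integrable, and the closure of its general leaf is rationally connected.
\end{thm}

The next lemma is a version of the jet estimates of \cite{LZ26,BY26} along a foliation.

\begin{lem}\label{lem jets}
Let $\cF$ be a foliation with slopes $\mu=(\mu_1,\dots,\mu_j)$, and let $\cE$ be a torsion-free sheaf with slopes $\nu_1,\dots,\nu_m$. Put $V=H^0(X,\cE)$. Then there is a torsion-free quotient $V\otimes\OO_X\to\cQ$ whose kernel at a very general point consists of the sections vanishing on the leaf through that point. Moreover, there is a set $I\subset\{1,\dots,m\}\times\bN^j$ with
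\[
|I|=\rk\cQ,\qquad \deg\cQ\leq\sum_{(i,a)\in I}(\nu_i-a\cdot\mu).
\]
If $m=1$ and $V\neq 0$, then the number of elements of $I$ with $|a|=1$ is the generic rank of the map given by $V$ on a general leaf.
\end{lem}
\begin{proof}
We may work on a smooth big open set where $\cE$ and $T_X/\cF$ are locally free. Let $\cK_k\subset V\otimes\OO_X$ be the kernel of the map to jets of order less than $k$ along the leaves. In a local trivialization of $\cE$, an element $\sum v_\alpha\otimes g_\alpha$ lies in $\cK_k$ when $\sum g_\alpha\,\xi_1\cdots\xi_l(v_\alpha)=0$ for all $0\leq l<k$ and all local sections $\xi_1,\dots,\xi_l$ of $\cF$. These subsheaves are saturated, so they stabilize at some $\cK_\infty$. Put $\cQ=\cK_0/\cK_\infty$.

Derivatives of order $k$ give an injection
\[
\cK_k/\cK_{k+1}\hookrightarrow\cE\otimes\Sym^k\cF^*.
\]
The slopes of the target are the numbers $\nu_i-a\cdot\mu$ with $|a|=k$. For each $k$, choose $\rk(\cK_k/\cK_{k+1})$ pairs $(i,a)$ giving the largest of them, and let $I$ be the set of all chosen pairs. Adding ranks and degrees proves the two formulas. The last assertion describes the rank of $\cK_1/\cK_2$.
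\end{proof}

For $x\in\bR_{>0}^j$ and $k\in\bR$, define
\[
P(k;x)=\sum_{a\in\bN^j}(1+k-a\cdot x)_+,\qquad \Phi(x)=\sum_{i=1}^jP(x_i;x).
\]
For integral $k$ and $x$, the number $P(k;x)$ counts monomials of degree $k$ in variables of weights $1,1,x_1,\dots,x_j$. Hence the description of automorphism groups in \cite[\S4]{Cox95} gives, for integers $x_i\geq 2$,
\begin{equation}\label{eq aut wps}
\dim\Aut(\bP(1,1,x_1,\dots,x_j))=3+\Phi(x).
\end{equation}

\begin{prop}\label{prop sections}
In Lemma~\ref{lem jets}, assume that $\mu_j>0$, and let $\eta>0$. Suppose that either
\begin{enumerate}
\item $\cF=T_X$; or
\item $\cF$ is induced by a pencil $f:X\dashrightarrow\bP^1$ whose general member $F$ is a prime divisor, and $\eta\leq\deg F$.
\end{enumerate}
Then $h^0(X,\cE)\leq\sum_{i=1}^mP(\nu_i/\eta;\mu/\eta)$. If equality holds, then $I$ contains every pair $(i,a)$ with $a\cdot\mu\leq\nu_i$.
\end{prop}
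\begin{proof}
We first check that $\eta\dim V\leq\eta\rk\cQ+\deg\cQ$. In case (1) this is clear, as $\cQ=V\otimes\OO_X$. In case (2), the spaces of sections vanishing on the general members of the pencil define a map from $\bP^1$ to a Grassmannian. So there is a quotient bundle $V\otimes\OO_{\bP^1}\to\cB$ with $\cQ=f^*\cB$ on a big open set. The map $V\to H^0(\bP^1,\cB)$ is injective, because a section vanishing on all general members is zero. Since $\cB$ is globally generated, $\dim V\leq\rk\cB+\deg\cB$. Finally $\eta\deg\cB\leq\deg F\cdot\deg\cB=\deg\cQ$.

In both cases Lemma~\ref{lem jets} gives
\[
\dim V\leq\sum_{(i,a)\in I}\Big(1+\frac{\nu_i-a\cdot\mu}{\eta}\Big),
\]
and both assertions follow.
\end{proof}

\subsection{Sylvester sequences}
Fix $n\geq 2$ and $r\geq 1$. With the notation \eqref{eq sylvester}, put $\sigma_i=r/s_i$. Then
\[
\sum_{i=1}^j\sigma_i=1-\frac1{u_j},\qquad\prod_{i=1}^j\frac{\sigma_i}{r}=\frac1{u_j}.
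\]
In this subsection, $\mu_1\geq\dots\geq\mu_n>0$ are real numbers with sum $1$. We write $\mu=(\mu_1,\dots,\mu_n)$ and $\mu'=(\mu_1,\dots,\mu_{n-1})$, and we consider the condition
\begin{equation}\label{eq partial sums}
\mu_1+\dots+\mu_j\leq 1-\frac1{u_j}\qquad(1\leq j<n).
\end{equation}
The following argument goes back to Soundararajan \cite{Sou05}; see also \cite{AKN15}.

\begin{lem}\label{lem sylvester}
Suppose that $\sum_{i>j}\mu_i\geq\prod_{i\leq j}(\mu_i/r)$ for $1\leq j<n$. Then \eqref{eq partial sums} holds. If moreover $\mu_n=1/u_{n-1}$, then $\mu_i=\sigma_i$ for all $i<n$.
\end{lem}
\begin{proof}
Put $d_j=\sum_{i\leq j}(\sigma_i-\mu_i)$. Fix $j<n$, and suppose that $d_l\geq 0$ for $l<j$ and that $d_j\leq 0$. It suffices to show that $\mu_i=\sigma_i$ for $i\leq j$. We have
\[
\prod_{i\leq j}\frac{\mu_i}{r}\leq 1-\sum_{i\leq j}\mu_i\leq\frac1{u_j}=\prod_{i\leq j}\frac{\sigma_i}{r}.
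\]
Therefore
\[
0\leq\sum_{i\leq j}\log\frac{\sigma_i}{\mu_i}\leq\sum_{i\leq j}\frac{\sigma_i-\mu_i}{\mu_i}
=\frac{d_j}{\mu_j}+\sum_{l<j}d_l\Big(\frac1{\mu_l}-\frac1{\mu_{l+1}}\Big)\leq 0.
\]
Equality in $\log z\leq z-1$ forces $z=1$, so $\mu_i=\sigma_i$ for $i\leq j$.
\end{proof}

For a non-increasing vector $x$, write $x\prec y$ if $x$ and $y$ have the same total sum and each initial partial sum of $x$ is at most that of $y$. Then $x$ is a convex combination of permutations of $y$ (\cite{Rado52}). The function $\Phi$ is symmetric, and it is convex, being a locally finite sum of convex functions. Thus
\begin{equation}\label{eq schur}
x\prec y\quad\Longrightarrow\quad\Phi(x)\leq\Phi(y).
\end{equation}

\begin{lem}\label{lem counting}
Assume \eqref{eq partial sums} and $(n,r)\neq(2,1)$. Put $t=u_{n-2}$.
\begin{enumerate}
\item If $\mu_n\geq\frac1{2t}$, then $\Phi(2t\mu)\leq N_{n,r}-1$.
\item If $\mu_n<\frac1{2t}$, then $\mu_{n-1}>\mu_n$ and $3+\Phi(2\mu'/\mu_n)\leq N_{n,r}$. Equality implies that $\mu_n=1/u_{n-1}$.
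\end{enumerate}
\end{lem}
\begin{proof}
Note that $rt\geq 2$. Put $s=s_{n-1}=rt+1$ and $y=(2t\sigma_1,\dots,2t\sigma_{n-2})$. The entries of $y$ are positive even integers, all at most $rt$. Let $M$ be the list of the numbers $m=\frac12(y_i-a\cdot y)$, one for each pair $(i,a)$ with $1\leq i\leq n-2$, $a\in\bN^{n-2}$, and $a\cdot y\leq y_i$. These are integers with $0\leq m\leq rt/2$. Summing first over the exponents of the last one or two variables, we find
\begin{align*}
\Phi(y,1,1)&=8+\sum_{m\in M}\binom{2m+3}{3},\\
3+\Phi(2y,2)&=7+\sum_{m\in M}(2m+1)^2,\\
N_{n,r}=3+\Phi(sy,2rt)&=2rt+5+\sum_{m\in M}\sum_{b\geq 0}(1+2ms-2rtb)_+.
\end{align*}
The terms with $0\leq b\leq m$ in the last inner sum add up to $(m+1)(1+(rt+2)m)$. Since $(4m+8)/3\leq rt+2$, we have
\[
(2m+1)^2\leq\binom{2m+3}{3}=(m+1)\Big(1+\frac{4m+8}{3}m\Big)\leq(m+1)\big(1+(rt+2)m\big).
\]
Together with $2rt+5\geq 9$, this gives
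\begin{equation}\label{eq comparison}
3+\Phi(2y,2)<\Phi(y,1,1)\leq N_{n,r}-1.
\end{equation}

(1) Here $2t\mu\prec(y,1,1)$, and we apply \eqref{eq schur} and \eqref{eq comparison}.

(2) As $\mu_{n-1}+\mu_n\geq 1/t$, we have $\mu_{n-1}>\mu_n$. Put $w=2/\mu_n$. By \eqref{eq partial sums}, $4t<w\leq 2ts$ and
\[
w\mu'\prec x(w):=(w\sigma_1,\dots,w\sigma_{n-2},w/t-2).
\]
The function $3+\Phi(x(w))$ is convex on $[4t,2ts]$. Since $x(4t)=(2y,2)$ and $x(2ts)=(sy,2rt)$, it is less than $N_{n,r}$ at the left endpoint and equal to $N_{n,r}$ at the right endpoint. So it is at most $N_{n,r}$, with equality only for $w=2ts=2u_{n-1}$.
\end{proof}

\subsection{Rational surfaces}
The next lemma will be applied to the leaves of a foliation on a $3$-fold. It assumes nothing about the denominators of $L$.

\begin{lem}\label{lem surface}
Let $\Sigma$ be a smooth projective rational surface, $L$ a nef $\bQ$-divisor, and $\Delta$ an effective $\bQ$-divisor having a component $Z$ of coefficient at least $1$. Suppose that $K_\Sigma+L$ is pseudo-effective and that
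\[
K_\Sigma+\Delta+(1-c)L\equiv 0
\]
for some $0<c<1$. Then $c\geq\frac16$.
\end{lem}
\begin{proof}
Suppose that $c<\frac16$. The hypotheses survive the contraction of a $(-1)$-curve other than $Z$, so we may assume that there is no such curve. Write $\delta_C$ for the coefficient of a curve $C$ in $\Delta$. For a nef divisor $N$ we have $L\cdot N\geq-K_\Sigma\cdot N$, and hence
\begin{equation}\label{eq nef test}
\Delta\cdot N\leq c\,(-K_\Sigma\cdot N).
\end{equation}
For a smooth rational curve $C$, the inequality $(K_\Sigma+\Delta)\cdot C\leq 0$ reads
\begin{equation}\label{eq curve test}
-C^2(1-\delta_C)+\sum_{C'\neq C}\delta_{C'}(C'\cdot C)\leq 2.
\end{equation}

{\bf Step 1}. We describe $\Sigma$.

Applying \eqref{eq nef test} to a line excludes $\bP^2$. So $\Sigma$ has a $\bP^1$-fibration over $\bP^1$, and its fiber $\ell$ satisfies $\Delta\cdot\ell\leq 2c<\frac13$. Thus $Z$ lies in a fiber, and by \eqref{eq curve test} every section has self-intersection at least $-2$. If $\Sigma$ is a Hirzebruch surface $\mathbb{F}_b$, then $b\leq 2$, and \eqref{eq nef test} for a section of self-intersection $b$ gives $1\leq 4c$, which is false. So there is a singular fiber. It is unique, since each singular fiber contains a $(-1)$-curve.

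As $\Sigma$ dominates a blow-up of a Hirzebruch surface over $\bP^1$, it has a negative section $B$, and necessarily $B^2=-2$. Let $C_0$ be the component of the singular fiber meeting $B$. It has multiplicity $1$, so all other components can be contracted. We get blow-ups
\[
\Sigma=\Sigma_k\to\dots\to\Sigma_1\to\Sigma_0=\mathbb{F}_2
\]
with centers $p_1,\dots,p_k$ and exceptional curves $C_1,\dots,C_k$. We keep these names for strict transforms. Since $Z$ is the only $(-1)$-curve, we have $Z=C_k$ and $p_{i+1}\in C_i$ for all $i<k$. Since $C_0$ is not a $(-1)$-curve on $\Sigma$, we also have $k\geq 2$ and $p_2=C_0\cap C_1$.

On $\Sigma_2$, the curves $B,C_0,C_2,C_1$ form a chain with self-intersections $-2,-2,-1,-2$. Put
\[
N_1=B+2C_0+3C_2+C_1,\qquad N_2=2B+4C_0+6C_2+3C_1.
\]
The divisor $N_i$ has degree $1$ on $C_i$ and degree $0$ on the other three curves, so it is nef. The anti-canonical degrees of $N_1$ and $N_2$ are $3$ and $6$. Write $\delta_i=\delta_{C_i}$. From \eqref{eq nef test} for $\ell$ and the pullbacks of the $N_i$, and from \eqref{eq curve test} for $B$, we obtain
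\begin{equation}\label{eq coefficients}
\delta_B<\tfrac13,\qquad\delta_1<\tfrac12,\qquad\delta_2<1,\qquad\delta_0\leq 2\delta_B.
\end{equation}
In particular $Z\neq C_2$, so $k\geq 3$.

\medskip

{\bf Step 2}. Let $C$ be a component of the singular fiber with $\delta_C<1$, and let $C'$ be the next curve on the path from $C$ to $Z$ in the dual tree. We show that $\delta_{C'}>\delta_C$.

Let $\alpha_0,\dots,\alpha_l$ be the values of $1-\delta$ along this path, so that $\alpha_0>0\geq\alpha_l$. By \eqref{eq curve test}, for $0<i<l$ we have $b_i\alpha_i\leq\alpha_{i-1}+\alpha_{i+1}$ with $b_i\geq 2$. If $\alpha_1\geq\alpha_0$, then by induction the sequence is non-decreasing, which is impossible.

\medskip

{\bf Step 3}. We exclude each position of the point $p_3\in C_2$, using \eqref{eq curve test} and Step~2 on $\Sigma$.

If $p_3\in C_1$, then $C_1^2\leq-3$, so $3(1-\delta_1)+\delta_1<2$. This gives $\delta_1>\frac12$, contrary to \eqref{eq coefficients}.

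If $p_3\in C_0$, then $C_0^2\leq-3$, so $3(1-\delta_0)+\delta_B+\delta_0<2$. Hence $1+\delta_B<2\delta_0\leq 4\delta_B$, again contrary to \eqref{eq coefficients}.

Otherwise, $C_0$ and $C_1$ are still $(-2)$-curves meeting $C_2$. Their inequalities give $\delta_1\geq\frac12\delta_2$ and $2\delta_0\geq\delta_B+\delta_2\geq\frac12\delta_0+\delta_2$, so $\delta_0\geq\frac23\delta_2$. The neighbor $C'$ of $C_2$ towards $Z$ differs from $C_0$ and $C_1$, and $C_2^2\leq-2$. Hence
\[
2\delta_2\geq\delta_0+\delta_1+\delta_{C'}>\big(\tfrac23+\tfrac12+1\big)\delta_2,
\]
which contradicts $\delta_2\geq 0$.
\end{proof}

\section{Foliations on Fano varieties with $\rho=1$}\label{sec 3}
The aim of this section is to establish \eqref{eq partial sums} for the slopes of the tangent sheaf. We begin with two lemmas on leaves.

\subsection{The family of leaves}
\begin{notation}\label{notation leaves}
Let $X$ be a normal $\bQ$-factorial projective $n$-fold and $\cF$ an algebraically integrable foliation of rank $j$, where $0<j<n$. The closures of the general leaves are parametrized by a subvariety of the Hilbert scheme (compare \cite[\S3]{AD13}). Let $S$ be a resolution of its closure and $U\subset X\times S$ the universal family. Then $U$ is integral, flat over $S$, and birational to $X$. Let $W$ be the normalization of $U$. We write $e$ and $p$ for the projections from either $U$ or $W$ to $X$ and $S$.

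Let $F$ be a general fiber of $W\to S$; it is normal and finite over $X$. Let $E_1,\dots,E_k$ be the $e$-exceptional prime divisors on $W$ which dominate $S$, and put $a_i=a(E_i,X)$. Each $E_i|_F$ is a non-zero effective Weil divisor.
\end{notation}

The lower bound for $\delta_i$ in the next lemma appears, for Gorenstein $4$-folds, in \cite{BY26}. We give a proof in the generality we need.

\begin{lem}\label{lem adjunction}
With Notation~\ref{notation leaves}, the following hold.
\begin{enumerate}
\item There are rational numbers $\delta_i\geq 1$ such that
\[
e^*K_\cF|_F\sim_\bQ K_F+\sum_i\delta_iE_i|_F,\qquad e^*K_X|_F\sim_\bQ K_F-\sum_ia_iE_i|_F.
\]
\item If $A$ is a divisor on $S$ such that $e_*p^*A$ has positive degree on some curve in $e(F)$, then $k\geq 1$. In particular, $k\geq 1$ if $\rho(X)=1$.
\item If $X$ is canonical, $F\simeq\bP^1$, and $k\geq 1$, then $-K_\cF\cdot e_*F\leq 1$ and $-K_X\cdot e_*F\geq 2$.
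\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\cG$ be the foliation on $W$ given by $p$, and let $\delta_i$ be the coefficient of $E_i$ in the exceptional divisor $e^*K_\cF-K_\cG$. The two formulas hold because $K_\cG$ and $K_W$ both restrict to $K_F$. Fix $E=E_i$ and $\delta=\delta_i$. We have to show that $\delta\geq 1$.

Take a non-zero rational section $\xi_0$ of $\det\cF$ and an affine open set $Y\subset X$ meeting $e(E)$ on which $m\divi(\xi_0)=\divi(g)$ for some $m\geq 1$ and $g\in\bC(X)$. Let $R$ be the integral closure of $\OO(Y)$ in $\bK=\bC(X)(g^{1/m})$, and put $\xi=g^{-1/m}\xi_0$. The cover $\Spec R\to Y$ is \'etale over a big open set, where $\xi$ is a regular $j$-vector field. So
\begin{equation}\label{eq xi regular}
\xi(df_1\wedge\dots\wedge df_j)\in R\qquad\text{for all }f_1,\dots,f_j\in R.
\end{equation}

Let $v$ be a normalized valuation of $\bK$ over $E$, with ramification index $l$ and valuation ring $\OO_v$. Since $W\to X\times S$ is finite, $\OO_v$ is a localization of the normalization of the ring $R\cdot\bC(S)$. For the same reason, there are $g_1,\dots,g_{j-1}\in\OO(Y)$ whose restrictions to $E$ form a transcendence basis of $\bC(E)$ over $\bC(S)$. Choose a transcendence basis $z_1,\dots,z_{n-j}$ of $\bC(S)$ and a uniformizer $\varpi$ of $\OO_v$. The differentials of $\varpi$, the $g_\alpha$, and the $z_\beta$ form a basis of $\Omega^1_{\OO_v/\bC}$. Let $\omega$ be their wedge product. In the dual basis we can write
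\[
\xi=h\,\partial_\varpi\wedge\partial_{g_1}\wedge\dots\wedge\partial_{g_{j-1}},\qquad h\in\bK^*.
\]
By \eqref{eq xi regular}, the derivation $\theta=h\partial_\varpi$ preserves $R$, and it kills $\bC(S)$. In characteristic $0$, a derivation of a Noetherian domain preserves its normalization (\cite{Sei66}). Hence $\theta$ preserves $\OO_v$, that is, $v(h)\geq 0$.

Among all $f_1,\dots,f_n\in R$, choose those for which $df_1\wedge\dots\wedge df_n=\varphi\omega$ has the smallest value $J=v(\varphi)$. The residues of the $f_\alpha$ generate a field of transcendence degree at most $\dim e(E)\leq n-2$, so their Jacobian matrix is singular modulo $\varpi$. Thus $J\geq 1$. Taking the Lie derivative along $\theta$ gives
\[
\partial_\varpi(h\varphi)\,\omega=\sum_{\alpha=1}^n df_1\wedge\dots\wedge d\theta(f_\alpha)\wedge\dots\wedge df_n.
\]
The right side has order at least $J$. As $v(h\varphi)\geq 1$, the left side has order exactly $v(h)+J-1$. Hence $v(h)\geq 1$.

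Finally, let $\tau$ be a local equation of $E$ on $W$. Then $d\tau\wedge dg_1\wedge\dots\wedge dg_{j-1}$ generates $\OO_W(K_\cG)$ at the generic point of $E$, so
\[
l\delta=v\big(\xi(d\tau\wedge dg_1\wedge\dots\wedge dg_{j-1})\big)=v(h\,\partial_\varpi\tau)=v(h)+l-1\geq l.
\]

(2) The divisor $e^*e_*p^*A-p^*A$ is $e$-exceptional and not numerically trivial on $F$, so one of its components dominates $S$. If $\rho(X)=1$, take $A$ general and very ample; then $e_*p^*A$ is effective and non-zero, hence ample.

(3) Take degrees in (1).
\end{proof}

\begin{lem}\label{lem leaf degree}
With Notation~\ref{notation leaves}, let $H$ be an ample Cartier divisor on $X$. Suppose that the slopes $\lambda_1,\dots,\lambda_j$ of $\cF$ for the class $H^{n-1}/H^n$ are positive. Then
\[
(e^*H|_F)^j\leq\frac1{\lambda_1\cdots\lambda_j}.
\]
\end{lem}
\begin{proof}
We also write $H$ for its pullback to $U$. Put $d=(e^*H|_F)^j$ and $\Lambda=p_*(H^{j+1})$, which is a divisor class on $S$.

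The fiber square $U\times_SU$ is flat over $S$ with integral generic fiber, so it is integral of dimension $n+j$. Let $H_1,H_2$ be the two pullbacks of $H$ to it, and put $\varepsilon_i=H_1^i\cdot H_2^{n+j-i}$. By flat base change and symmetry,
\[
\varepsilon_j=\varepsilon_n=dH^n,\qquad\varepsilon_{j+1}=p^*\Lambda\cdot H^{n-1}.
\]
As $H_1$ and $H_2$ are nef, the Khovanskii--Teissier inequalities (\cite[\S1.6.A]{Laz04}) give $\varepsilon_{j+1}^{n-j}\geq\varepsilon_j^{n-j-1}\varepsilon_n$. Therefore
\begin{equation}\label{eq chow}
p^*\Lambda\cdot H^{n-1}\geq dH^n.
\end{equation}

Apply Lemma~\ref{lem jets} to $\cE=\OO_X(mH)$ with $m\gg 0$. The sheaf $p_*\OO_U(mH)$ is locally free, commutes with base change, and is generated by $H^0(X,mH)$. So $\cQ=p^*p_*\OO_U(mH)$ on the big open set of $X$ over which $e$ is an isomorphism. The leading term of $c_1(p_*\OO_U(mH))$ is $m^{j+1}\Lambda/(j+1)!$ (\cite{KnM76}). By \eqref{eq chow} and Lemma~\ref{lem jets},
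\[
\frac{d\,m^{j+1}}{(j+1)!}+O(m^j)\leq\deg\cQ\leq\sum_{a\in\bN^j}(m-a\cdot\lambda)_+=\frac{m^{j+1}}{(j+1)!\,\lambda_1\cdots\lambda_j}+O(m^j).
\]
Now let $m\to\infty$.
\end{proof}

\subsection{Slopes of the tangent sheaf}
On a $\bQ$-factorial Fano variety with $\rho=1$, we always use the curve class $\gamma$ with $-K_X\cdot\gamma=1$. We denote the slopes of $T_X$ by $\mu_1\geq\dots\geq\mu_n$; their sum is $1$.

If $\mu_j>\mu_{j+1}$, let $\cF_j$ be the term of rank $j$ in the Harder--Narasimhan filtration. If also $\mu_j>0$, then $2\mu_j>\mu_{j+1}$, so the bracket $\bigwedge^2\cF_j\to T_X/\cF_j$ vanishes. In this case $\cF_j$ is a foliation to which Theorem~\ref{thm CP} applies.

\begin{thm}\label{thm product sum}
Let $X$ be a $\bQ$-factorial klt Fano $n$-fold such that $\rho(X)=1$ and $rK_X$ is Cartier. Then $\mu_n>0$, and
\[
\sum_{i>j}\mu_i\geq\prod_{i\leq j}\frac{\mu_i}{r}\qquad(1\leq j<n).
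\]
\end{thm}
\begin{proof}
Suppose first that $\mu_j>0$ and $\mu_j>\mu_{j+1}$. Use Notation~\ref{notation leaves} for $\cF_j$, and put $H=-rK_X$, $d=(e^*H|_F)^j$, and $c=\sum_{i>j}\mu_i$. Then $K_{\cF_j}-K_X\equiv\frac crH$, so Lemma~\ref{lem adjunction} gives
\[
\frac{cd}{r}=\sum_{i=1}^k(\delta_i+a_i)\,(e^*H|_F)^{j-1}\cdot E_i|_F,\qquad k\geq 1.
\]
The intersection numbers on the right are positive integers. Also $\delta_i+a_i\geq 1+a_i\geq\frac1r$, because $X$ is klt and $rK_X$ is Cartier. Hence $cd\geq 1$. The slopes of $\cF_j$ for $H^{n-1}/H^n$ are $\mu_1/r,\dots,\mu_j/r$, so Lemma~\ref{lem leaf degree} yields
\[
c\geq\frac1d\geq\prod_{i\leq j}\frac{\mu_i}{r}.
\]

If $\mu_n\leq 0$, this inequality fails for the last $j$ with $\mu_j>0$. So $\mu_n>0$. It remains to treat indices with $\mu_j=\mu_{j+1}$, and for these $\sum_{i>j}\mu_i\geq\mu_j\geq\prod_{i\leq j}(\mu_i/r)$.
\end{proof}

For canonical $3$-folds, the bounds \eqref{eq partial sums} with $r=1$ hold whatever the Gorenstein index is.

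\begin{thm}\label{thm 3fold slopes}
Let $X$ be a $\bQ$-factorial canonical Fano $3$-fold with $\rho(X)=1$. Then $\mu_1\leq\frac12$ and $\mu_1+\mu_2\leq\frac56$.
\end{thm}
\begin{proof}
All slopes are positive by Theorem~\ref{thm product sum}. If $\mu_1=\mu_2$, then $\mu_1<\frac12$. Otherwise $K_{\cF_1}\equiv\mu_1K_X$, and Lemma~\ref{lem adjunction}(2)(3) gives $\mu_1\leq\frac12$.

If $\mu_2=\mu_3$, it follows that $\mu_3\geq\frac14$. Otherwise use Notation~\ref{notation leaves} for $\cF_2$. The minimal resolution $\Sigma$ of $F$ is rational by Theorem~\ref{thm CP}. Let $L$ be the pullback of $-K_X$ to $\Sigma$, and let $K_\Sigma+\Delta$ be the pullback of $K_F+\sum\delta_iE_i|_F$. Then $\Delta$ is effective since the resolution is minimal. By Lemma~\ref{lem adjunction}, it has a coefficient at least $1$, and
\[
K_\Sigma+\Delta+(1-\mu_3)L\equiv 0.
\]
Let $\widetilde W$ be a resolution of $W$. As $X$ is canonical, $K_{\widetilde W/X}$ is effective. Restricting it to a general fiber over $S$ and pushing forward to $\Sigma$, we see that $K_\Sigma+L$ is pseudo-effective. So $\mu_3\geq\frac16$ by Lemma~\ref{lem surface}.
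\end{proof}

\section{Vector fields on weak Fano $3$-folds with $\rho\geq 2$}\label{sec 4}
By Lemmas~\ref{lem vector fields} and~\ref{lem fixed}, the only $3$-folds of higher Picard number that we need to consider are those in the following theorem.

\begin{thm}\label{thm picard 2}
Let $Z$ be a $\bQ$-factorial canonical weak Fano $3$-fold with $\rho(Z)\geq 2$ and without $\bQ$-fixed prime divisors. Then $h^0(Z,T_Z)\leq 19$.
\end{thm}

The curve class of one Mori fiber space gives a zero slope, so the jet estimate says nothing for it. We therefore average the classes of two or three of them.

\begin{proof}
We will find a movable class $\gamma$ with $-K_Z\cdot\gamma=1$ such that every saturated subsheaf $\cA\subset T_Z$ satisfies
\begin{equation}\label{eq goal}
\deg\cA\leq\tfrac12\ \text{ if }\rk\cA=1,\qquad\deg\cA\leq\tfrac34\ \text{ if }\rk\cA=2.
\end{equation}
Then the Harder--Narasimhan polygon of $T_Z$ lies below the concave polygon with slopes $\frac12,\frac14,\frac14$, so $\mu_1\leq\frac12$ and $\mu_3\geq\frac14$. Proposition~\ref{prop sections}(1) and \eqref{eq schur} give
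\[
h^0(Z,T_Z)\leq\Phi(4\mu)\leq\Phi(2,1,1)=19.
\]

{\bf Step 1}. We construct a basis $\gamma_1,\dots,\gamma_{\rho(Z)}$ of $N_1(Z)$ from Mori fiber spaces.

Suppose that $i\leq\rho(Z)$ and that $\gamma_1,\dots,\gamma_{i-1}$ have been chosen. Take a divisor $D\not\equiv 0$ vanishing on these classes. After changing its sign, we may assume that it is not pseudo-effective. Since $Z$ is a Mori dream space (\cite[Corollary~1.3.2]{BCHM}), a $D$-MMP ends with a fibration $g_i:Z_i\to S_i$ such that $\rho(Z_i/S_i)=1$ and $-D$ is relatively ample. By Lemma~\ref{lem fixed}(1), $Z_i$ is canonical and $Z\dashrightarrow Z_i$ is an isomorphism in codimension $1$. We identify divisors and reflexive sheaves on $Z$ and $Z_i$. As $\rho(S_i)=\rho(Z)-1$, the base $S_i$ is a curve or a surface.

Let $C_i$ be a general fiber of $g_i$ if $\dim S_i=2$, and a general very ample curve in a general fiber if $\dim S_i=1$. This curve avoids any given subset of codimension $2$ in $Z_i$. We have $-K_{Z_i}\cdot C_i>0$ since $-K_{Z_i}$ is big; when $\dim S_i=2$, this number equals $2$. Put $\gamma_i=C_i/(-K_{Z_i}\cdot C_i)$. This is a movable class on $Z$, and it is independent of the previous ones because $D\cdot\gamma_i<0$.

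Write $\deg_i$ for the degree with respect to $\gamma_i$, and let $\cV_i\subset T_Z$ be the foliation given by $g_i$. Then
\begin{equation}\label{eq not nested}
\cV_i\not\subset\cV_l\qquad\text{for }i\neq l.
\end{equation}
Indeed, $C_i$ lies in the open set where $Z_i\dashrightarrow Z_l$ is an isomorphism. If $\cV_i\subset\cV_l$, then $g_l$ contracts $C_i$, and so $\gamma_i=\gamma_l$.

\begin{claim}\label{claim degrees}
Every saturated subsheaf $\cA\subset T_Z$ satisfies
\[
\deg_i\cA\leq\begin{cases}
1&\text{if }\cV_i\subset\cA;\\
\frac12&\text{if }\cV_i\not\subset\cA;\\
0&\text{if }\cV_i\cap\cA=0.
\end{cases}
\]
\end{claim}
\begin{proof}
The sheaf $T_Z/\cV_i$ is trivial on $C_i$. Hence $\deg_i\cV_i=1$ and $\deg_i\cA\leq\deg_i(\cA\cap\cV_i)$. So we may assume that $S_i$ is a curve, that $\cA\subset\cV_i$ has rank $1$, and that $\deg_i\cA>0$.

By Theorem~\ref{thm CP}, $\cA$ is a foliation by rational curves on $Z_i$. Use Notation~\ref{notation leaves} for it. Its leaves are contracted by $g_i$, so their class is a positive multiple of $\gamma_i$, and $g_i$ induces a dominant map from the surface $S$ to $S_i$. A general very ample curve $A\subset S$ dominates $S_i$. Hence so does the effective divisor $e_*p^*A$, which therefore has positive degree on $\gamma_i$. Lemma~\ref{lem adjunction}(2)(3) now gives
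\[
\deg_i\cA=\frac{-K_\cA\cdot e_*F}{-K_{Z_i}\cdot e_*F}\leq\frac12.\qedhere
\]
\end{proof}

{\bf Step 2}. We choose $\gamma$.

If $\rk\cA=1$ and $i\neq l$, then $\deg_i\cA+\deg_l\cA\leq 1$. This is clear from Claim~\ref{claim degrees} if $\cA$ contains neither $\cV_i$ nor $\cV_l$. If, say, $\cA=\cV_i$, then $\cA\cap\cV_l=0$ by \eqref{eq not nested}, and the claim applies again. So the first inequality in \eqref{eq goal} holds for the average of any two or three of the $\gamma_i$. For the second one we distinguish three cases, up to renumbering.

\medskip

{\bf Case 1}: $\rk\cV_1=2$.

By \eqref{eq not nested}, no saturated subsheaf of rank $2$ contains both $\cV_1$ and $\cV_2$. By Claim~\ref{claim degrees} we can take $\gamma=\frac12(\gamma_1+\gamma_2)$.

\medskip

{\bf Case 2}: all $\cV_i$ have rank $1$, and $\cV_1+\cV_2+\cV_3$ has rank $3$.

Take $\gamma=\frac13(\gamma_1+\gamma_2+\gamma_3)$. A saturated subsheaf of rank $2$ meets one of $\cV_1,\cV_2,\cV_3$ trivially, so its degree is at most $\frac23$.

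\medskip

{\bf Case 3}: all $\cV_i$ have rank $1$ and lie in a saturated subsheaf $\cA_0$ of rank $2$.

By \eqref{eq not nested}, $\cA_0$ is the only saturated subsheaf of rank $2$ containing two of the $\cV_i$. Put $Q=c_1(T_Z/\cA_0)$, so that $\OO_Z(-Q)$ embeds in the sheaf of reflexive $1$-forms. If $Q\equiv 0$, then $Q$ is torsion. The associated cyclic cover is \'etale in codimension $1$, so it is a klt weak Fano variety, and it carries a non-zero reflexive $1$-form. But rationally connected klt varieties have no such form (\cite[Theorem~5.1]{GKKP11}). Thus $Q\not\equiv 0$.

The numbers $Q\cdot C_i=2(1-\deg_i\cA_0)$ are non-negative integers, and the $\gamma_i$ form a basis. So we may assume that $Q\cdot C_1\geq 1$, that is, $\deg_1\cA_0\leq\frac12$. Then $\gamma=\frac12(\gamma_1+\gamma_2)$ satisfies \eqref{eq goal} by Claim~\ref{claim degrees}.
\end{proof}

\section{Proofs of the main theorems}\label{sec 5}
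Both theorems rest on the following proposition, in which $r$ enters only through the slopes.

\begin{prop}\label{prop final}
Let $X$ be a $\bQ$-factorial klt Fano $n$-fold with $n\geq 2$ and $\rho(X)=1$. Suppose that the slopes of $T_X$ satisfy \eqref{eq partial sums} for some $r$ with $(n,r)\neq(2,1)$. Then:
\begin{enumerate}
\item $\dim\Aut(X)\leq N_{n,r}$;
\item if equality holds, then $\mu_n=1/u_{n-1}$ and $3+\Phi(2\mu'/\mu_n)=N_{n,r}$;
\item if equality holds and $\mu_i=\sigma_i$ for all $i<n$, then $X\simeq\bP_{n,r}$.
\end{enumerate}
\end{prop}

For (3), we find a polynomial subring of the section ring of a suitable Weil divisor. The jet estimate then leaves no room for other sections.

\begin{proof}
{\bf Step 1}. We prove (1) and (2).

Put $t=u_{n-2}$. If $\mu_n\geq\frac1{2t}$, then Proposition~\ref{prop sections}(1) and Lemma~\ref{lem counting}(1) give
\[
h^0(X,T_X)\leq\Phi(2t\mu)<N_{n,r}.
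\]
Suppose that $\mu_n<\frac1{2t}$. Then $\mu_{n-1}>\mu_n>0$, so $\cF=\cF_{n-1}$ is algebraically integrable. As $X$ is rationally connected, $\cF$ is induced by a pencil $f:X\dashrightarrow\bP^1$ whose general member $F$ is prime. The differential of $f$ embeds $T_X/\cF$ in $\OO_X(2F)$, so
\[
\eta:=\mu_n/2\leq\deg F.
\]
The group $\Aut^0(X)$ preserves the Harder--Narasimhan filtration, and hence acts on the base $\bP^1$. The kernel of the resulting map $H^0(X,T_X)\to H^0(\bP^1,T_{\bP^1})$ is $H^0(X,\cF)$. By Proposition~\ref{prop sections}(2) with $\cE=\cF$ and Lemma~\ref{lem counting}(2),
\begin{equation}\label{eq final}
h^0(X,T_X)\leq 3+h^0(X,\cF)\leq 3+\Phi(\mu'/\eta)\leq N_{n,r}.
\end{equation}
This proves (1), and (2) follows from the last part of Lemma~\ref{lem counting}(2).

\medskip

{\bf Step 2}. From now on we assume the hypotheses of (3). We record what equality in \eqref{eq final} implies.

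First, $\Aut^0(X)$ acts transitively on $\bP^1$, so every member of the pencil is a prime divisor. Hence $df$ is surjective in codimension $1$, and $\deg F=\eta$.

Next, the slopes of $T_X$ are distinct, so its Harder--Narasimhan filtration is a full flag, starting with $\cF_0=0$. For $1\leq i<n$, write
\[
(\cF_i/\cF_{i-1})^{**}=\OO_X(D_i),\qquad x_i=\frac{\sigma_i}{\eta}=\frac{2ru_{n-1}}{s_i},
\]
and put $x=(x_1,\dots,x_{n-1})$. Then $D_i\equiv x_iF$. By Proposition~\ref{prop sections}(2),
\[
\Phi(x)=h^0(X,\cF)\leq\sum_ih^0(X,D_i)\leq\sum_iP(x_i;x)=\Phi(x).
\]
So $h^0(X,D_i)=P(x_i;x)\geq 2$ for each $i$. By the equality statement of that proposition, the set $I$ for $\OO_X(D_i)$ contains the $n-i$ unit vectors $a$ with $a\cdot x\leq x_i$. By Lemma~\ref{lem jets},
\begin{equation}\label{eq image}
\text{the image of $F$ under the map given by $|D_i|$ has dimension at least $n-i$.}
\end{equation}

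{\bf Step 3}. We show that $D_i\sim x_iF$.

Let $t_0,t_1\in H^0(X,F)$ span the pencil. For any Weil divisor $D$ there are integers $k>0$ and $m$ with $kD\sim mF$. For a local section $y\neq 0$ of $\OO_X(D)$, put
\[
\nabla y=\frac1k\,y\otimes d\log(y^k/t_0^m)|_\cF.
\]
This defines a regular connection along $\cF$ on the big open set where $X$ is smooth and $f$ is a morphism. Indeed, for a local generator $y$, the function $y^k/t_0^m$ is a unit times a function pulled back from $\bP^1$. Thus a global section $y\neq 0$ gives a homomorphism $\nabla y:\cF\to\OO_X(D)$.

If $\nabla y=0$, then $y^k/t_0^m\in\bC(\bP^1)$. As all members of the pencil are prime, $\divi(y)$ is then a sum of members. If $\nabla y\neq 0$, let $l$ be the least index with $\nabla y|_{\cF_l}\neq 0$. Then $\nabla y$ induces a non-zero section $y'$ of $\OO_X(D-D_l)$; in particular $\deg D\geq\sigma_l$.

For $D=D_i$, it follows that $\nabla y$ always vanishes on $\cF_{i-1}$. So $y\mapsto\nabla y|_{\cF_i}$ is a linear map from $H^0(X,D_i)$ to $H^0(X,\OO_X)=\bC$. Start with a non-zero $y$ in its kernel, and replace $y$ by $y'$ as long as $\nabla y\neq 0$. The process stops because the degree drops by at least $\sigma_{n-1}$ each time. Every index $l$ that occurs is greater than $i$: the first one by the choice of $y$, and the later ones because the degree is then less than $\sigma_i$. We obtain
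\[
D_i\sim bF+\sum_{l>i}b_lD_l\qquad\text{with }b,b_l\in\bN.
\]
By descending induction, $D_i$ is linearly equivalent to a multiple of $F$, which must be $x_iF$.

\medskip

{\bf Step 4}. We compute the ring $R=\bigoplus_{k\geq 0}R_k$, where $R_k=H^0(X,kF)$.

The space $R_{x_i}$ contains all forms of degree $x_i$ in $t_0,t_1$, so $f$ factors through the map given by $|x_iF|$. By \eqref{eq image} and Step~3, the image of $X$ under this map has dimension at least $n-i+1$. In other words, $R_{x_i}$ contains $n-i+2$ algebraically independent elements. We can therefore choose $z_i\in R_{x_i}$ successively for $i=n-1,\dots,1$ so that $t_0,t_1,z_{n-1},\dots,z_1$ are algebraically independent.

The subring they generate has dimension $P(k;x)$ in degree $k$. On the other hand, $\dim R_k\leq P(k;x)$ by Proposition~\ref{prop sections}(2). Hence this subring is all of $R$. Since $F$ is ample, $X\simeq\operatorname{Proj}R\simeq\bP_{n,r}$.
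\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm rank1}]
By Theorem~\ref{thm product sum} and Lemma~\ref{lem sylvester}, the slopes of $T_X$ satisfy \eqref{eq partial sums}. So (1) follows from Proposition~\ref{prop final}(1). If equality holds, then $\mu_n=1/u_{n-1}$ by Proposition~\ref{prop final}(2), and hence $\mu_i=\sigma_i$ for all $i<n$ by Lemma~\ref{lem sylvester}. Proposition~\ref{prop final}(3) gives $X\simeq\bP_{n,r}$. The converse is the definition of $N_{n,r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm 3fold}]
Passing to a $\bQ$-factorial terminalization (\cite[Theorems~6.23 and~6.25]{KM}) changes neither the anti-canonical model nor, by Lemma~\ref{lem vector fields}, the number $h^0(X,T_X)$. So we may assume that $X$ is $\bQ$-factorial. Repeated use of Lemma~\ref{lem fixed}(2) gives a birational contraction $X\dashrightarrow Z$, where $Z$ is a $\bQ$-factorial canonical weak Fano $3$-fold without $\bQ$-fixed prime divisors. By Lemma~\ref{lem vector fields}, $H^0(X,T_X)\subset H^0(Z,T_Z)$.

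If $\rho(Z)\geq 2$, then $h^0(Z,T_Z)\leq 19$ by Theorem~\ref{thm picard 2}. If $\rho(Z)=1$, then Theorem~\ref{thm 3fold slopes} allows us to apply Proposition~\ref{prop final} with $r=1$, and
\[
h^0(Z,T_Z)\leq N_{3,1}=3+\Phi(6,4)=20.
\]
This proves (1).

Suppose that $h^0(X,T_X)=20$. Then $\rho(Z)=1$ and $H^0(X,T_X)=H^0(Z,T_Z)$. By Proposition~\ref{prop final}(2), the slopes of $T_Z$ satisfy $\mu_3=\frac16$ and $\Phi(12\mu_1,12\mu_2)=17$. The point $(12\mu_1,12\mu_2)$ lies on the segment from $(5,5)$ to $(6,4)$, and $\Phi(5,5)=16$. By convexity it equals $(6,4)$. So $Z\simeq\bP(1,1,4,6)$ by Proposition~\ref{prop final}(3).

We show that $Z$ is the anti-canonical model of $X$. Choose $m>0$ such that $-mK_X$ is Cartier and basepoint-free, and let $\cM\subset|-mK_Z|$ be the pushforward of $|-mK_X|$. Its space of sections is stable under Lie derivatives along $H^0(X,T_X)=H^0(Z,T_Z)$. Hence its base locus is invariant under $\Aut^0(Z)$. On a common resolution with maps $\alpha$ to $X$ and $\beta$ to $Z$, the fixed part of $\beta^*\cM$ is $m(\alpha^*K_X-\beta^*K_Z)$. So every divisor $E$ over $Z$ satisfies
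\begin{equation}\label{eq multiplicity}
\operatorname{mult}_E\cM=m\big(a(E,Z)-a(E,X)\big)\leq m\,a(E,Z).
\end{equation}

Suppose that the base locus is not empty. Then it contains a fixed point of the torus, that is, one of the four coordinate points. The two coordinate points of weight $1$ lie in the dense orbit $\{(t_0,t_1)\neq(0,0)\}$ of $\Aut^0(Z)$, so they are not base points. The other two are singularities of types $\frac14(1,1,2)$ and $\frac16(1,1,4)$. Each of them is the center of a divisor of discrepancy $0$, so by \eqref{eq multiplicity} they are not base points either. Thus $\cM$ is basepoint-free and $\alpha^*K_X=\beta^*K_Z$. As $-K_Z$ is ample, $Z$ is the anti-canonical model of $X$.

Conversely, if the anti-canonical model of $X$ is $\bP(1,1,4,6)$, then the morphism to it is crepant, and $h^0(X,T_X)=20$ by Lemma~\ref{lem vector fields}.
\end{proof}

\end{document}
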